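\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{ithm}{Theorem}
\newtheorem{iprop}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bo}{\mathcal{O}}

\begin{document}
\title{Artin-Hasse exponentials and Waring's problem\\ in $p$-adic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$ and let $p^t$ be the exact power of $p$ dividing $n$. The number of $n$th powers needed to represent every element of the Witt ring $W(k)$ is at least $t+1$ and, by work of Voloch, at most $2t+1$. We prove that the lower bound is correct up to an absolute constant: $t+5$ powers suffice if $p$ is odd, and $t+8$ if $p=2$.

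The same bounds hold for sums of $n$th powers in every strictly henselian local ring of residue characteristic $p$, and in the valuation ring of every $p$-adic field of sufficiently divisible residue degree, whatever its ramification. When $t+2$ is a prime with primitive root $p$, the best bound for these classes of rings is exactly $t+2$. The main step is to construct short vanishing sums of Teichm\"uller lifts by a deformation in Artin-Hasse coordinates.
\end{abstract}

\section*{Introduction}

For a commutative ring $A$, let $g(A,n)$ be the least $s$ such that every sum of $n$th powers in $A$ is a sum of $s$ of them. For valuation rings of $p$-adic fields, bounding $g(A,n)$ is the local part of Waring's problem in number fields. Bounds depending only on $n$ were found by Ramanujam~\cite{Ramanujam} and Birch~\cite{Birch}, and a linear one has recently been given by Davidson~\cite{Davidson}. General henselian rings are studied by Kowalczyk and Miska~\cite{KM}, and some ramified examples are computed in~\cite{Anthony}.

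When the residue field is large, the difficulty comes from the power $p^t$ of the residue characteristic that divides $n$. Voloch~\cite{Voloch} treated the unramified rings $W(k)$ by passing to equations in Witt coordinates, and obtained $g(W(k),n)\le 2t+1$ for algebraically closed $k$. Counting dimensions gives $g(W(k),n)\ge t+1$. As far as we know, the factor two between these bounds has remained open.

Our aim is to remove this factor. We show that $g(W(k),n)=t+O(1)$ with a small constant independent of $p$, and that the upper bound is insensitive to ramification and to the dimension of the ring.

\

\noindent
{\bf Notation.} We fix a prime $p$ and an algebraic closure $\F$ of $\F_p$. For $\ell$ prime to $p$, the group of $\ell$th roots of unity in $\F$ is $\mu_\ell$. The ring of $p$-typical Witt vectors of length $m$ over $A$ is $W_m(A)$, and $[x]=(x,0,\ldots,0)$ is the Teichm\"uller lift of $x\in A$. We write $n=p^te$ with $p\nmid e$.

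\

\noindent
{\bf Presentation of the paper.} By a \emph{regular zero of length $m$ with $s$ terms} we mean a family $x_1,\ldots,x_s$ of non-zero elements of a field $k$ of characteristic $p$ such that
$$[x_1]+\cdots+[x_s]=0\ \text{ in } W_m(k)\qquad\text{and}\qquad \dim_{\F_p}(\F_px_1+\cdots+\F_px_s)\ge m\enspace.$$
Since $\sum x_i=0$, a regular zero has at least $m+1$ terms. For odd $p$, taking $m$ independent pairs $x,-x$ gives one with $2m$ terms. Our central result comes within a constant of the minimum.

\begin{ithm}\label{ThmZero}
For every $m\ge1$, there is a regular zero of length $m$ in $\F$ with at most $m+4$ terms if $p$ is odd, and at most $m+7$ terms if $p=2$.
\end{ithm}

For odd $p$, the proof starts from about $m/2$ pairs $c,-c$ in a finite field of degree $d$, with $d$ also about $m/2$, and perturbs them by values of the Artin-Hasse exponential. The linear terms of the perturbation control $d$ Witt coordinates. These terms are periodic, so the operator $1-V^d$, where $V$ is the Verschiebung, removes them from all later coordinates. The remaining coordinates are then controlled by the quadratic terms. The periodicity is a truncated form of the classical description of the formal multiplicative group by Witt covectors fixed by $V$, for which see Fontaine~\cite{Fontaine}; we prove the form that we need.

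A single regular zero is enough to represent all Witt vectors over many rings.

\begin{iprop}\label{PropLift}
Suppose that $\F$ contains a regular zero of length $m$ with $s$ terms, and let $e\ge1$ be prime to $p$. There is a finite field $k_0\subset\F$ with the following property. Let $A$ be a henselian local ring whose residue field is either separably closed of characteristic $p$ or an algebraic extension of $k_0$. Then every element of $W_m(A)$ has the form
$$[z_1^e]+\cdots+[z_s^e]\qquad\text{with } z_1,\ldots,z_s\in A^\times\enspace.$$
\end{iprop}

Combining these statements gives our result on Waring's problem.

\begin{ithm}\label{ThmWaring}
Let $n=p^te$ with $t\ge1$ and $p\nmid e$. There is a finite field $k_0\subset\F$, depending only on $p$ and $n$, such that Parts 1 and 2 below hold for every henselian local ring $A$ whose residue field is either separably closed of characteristic $p$ or an algebraic extension of $k_0$.
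\begin{enumerate}
\item We have $g(A,n)\le t+5$ if $p$ is odd, and $g(A,n)\le t+8$ if $p=2$.
\item If $t+2$ is a prime modulo which $p$ is a primitive root, then $g(A,n)\le t+2$.
\item Let $k$ be a field of characteristic $p$. If $k$ is finite, then $g(W(k),n)\ge t+2$. If $k$ is algebraically closed, then
$$g(W(k),n)\ge t+1\qquad\text{and}\qquad g(W(k)[[T_0,\ldots,T_t]],n)\ge t+2\enspace.$$
\end{enumerate}
\end{ithm}

For perfect $k$, every element of $W(k)$ is a sum of $n$th powers, so $g(W(k),n)$ is the number considered by Voloch. By Part~3, the bound in Part~2 is attained both by valuation rings of $p$-adic fields and by strictly henselian rings. The preprint~\cite{Artin} proves that any integer other than $-1$ or a square is a primitive root modulo infinitely many primes, which makes Part~2 applicable to infinitely many $t$ for each $p$. None of our proofs depends on that result.

We point out two limitations. For general $t$ we determine the Waring number only up to the additive constants above. We also do not treat finite residue fields that do not contain $k_0$.

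\

\noindent
{\bf Organisation of the paper.} Section~\ref{background} collects the facts we use about Witt vectors and the Artin-Hasse exponential. Section~\ref{zeros} constructs the deformation and proves Theorem~\ref{ThmZero}. Section~\ref{applications} contains the proofs of Proposition~\ref{PropLift} and Theorem~\ref{ThmWaring}, followed by consequences for $p$-adic fields and for sums of roots of unity.

\section{Background}\label{background}

\subsection{Witt vectors}

A reference for Witt vectors is \cite[Ch.~IX, \S1]{Bourbaki}. For $\nu<m$, the ghost component
$$w_\nu(a_0,\ldots,a_{m-1})=\sum_{i=0}^{\nu}p^ia_i^{p^{\nu-i}}$$
is a ring homomorphism $W_m(A)\to A$. The Verschiebung $V(a_0,\ldots,a_{m-1})=(0,a_0,\ldots,a_{m-2})$ is additive, functorial in $A$ and nilpotent. In particular, $1-V^d$ is bijective for every $d\ge1$.

We write
$$[X_1]+\cdots+[X_s]=(S_0,\ldots,S_{m-1})\enspace,$$
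where $S_\nu\in\Z[X_1,\ldots,X_s]$ is homogeneous of degree $p^\nu$.

We shall use several times the fact that a non-zero polynomial $\sum_{a<h}\alpha_aX^{p^a}$ has fewer than $p^h$ roots, and so cannot vanish on an $\F_p$-vector space of dimension $h$. It gives the non-trivial direction of Moore's criterion: the matrix $(x_i^{p^a})_{0\le a<h,\,1\le i\le s}$ has rank $h$ if and only if the $x_i$ span a space of dimension at least $h$ over $\F_p$.

\begin{lemma}\label{Jacobian}
\begin{enumerate}[i.]
\item The Jacobian matrix of $(S_0,\ldots,S_{m-1})$ has rank $m$ at every regular zero of length $m$.
\item If some field contains a regular zero of length $m$ with $s$ terms, then so does $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We differentiate the identity $\sum_{j\le\nu}p^jS_j^{p^{\nu-j}}=\sum_iX_i^{p^\nu}$ over $\Z$ and divide by $p^\nu$, which gives
$$dS_\nu+\sum_{j<\nu}S_j^{p^{\nu-j}-1}dS_j=\sum_iX_i^{p^\nu-1}dX_i\enspace.$$
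At a point with non-zero coordinates, the Jacobian matrix therefore has the same rank as $(x_i^{p^\nu})_{\nu<m,\,i\le s}$. This proves i. By Moore's criterion, regular zeros are the points of a locally closed subscheme of affine space over $\F_p$, so ii follows from the Nullstellensatz.
\end{proof}

\subsection{Valuations of digits}

In this subsection and the next, $\bo$ is the valuation ring of an algebraically closed field of characteristic $p$, complete for a non-trivial real valuation $v$. We regard $\F$ as a subring of $\bo$. Every $f\in W_m(\bo)$ is uniquely of the form
$$f=\sum_{\nu=0}^{m-1}p^\nu[f_\nu]\qquad(f_\nu\in\bo)\enspace.$$
We call the $f_\nu$ the \emph{digits} of $f$. The Witt coordinates of $f$ are the $f_\nu^{p^\nu}$, multiplication by $[y]$ multiplies every digit by $y$, and
\begin{equation}\label{Vformula}
V(p^\nu[y])=p^{\nu+1}[y^{1/p}]\enspace.
\end{equation}
The ring $W_m(\bo)$ is complete for the $[y]$-adic topology, where $y\ne0$ is any element with $v(y)>0$.

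Given real numbers $\kappa_0>\kappa_1>\cdots>\kappa_{m-1}>0$, we put
$$\mathcal I(\kappa)=\{f\in W_m(\bo)\ :\ v(f_\nu)>\kappa_\nu\text{ for all }\nu\}\enspace.$$
The next lemma says that carries can be ignored modulo $\mathcal I(\kappa)$. For $\gamma\in W(\F)$, we denote by $\bar\gamma$ its image in $\F$.

\begin{lemma}\label{Digits}
\begin{enumerate}[i.]
\item The set $\mathcal I(\kappa)$ is an open, and hence closed, ideal of $W_m(\bo)$.
\item For finitely many $\gamma_j\in W(\F)$ and $y_j\in\bo$ with $v(y_j)\ge\kappa_\nu$, we have
$$p^\nu\sum_j\gamma_j[y_j]\equiv p^\nu\Big[\sum_j\bar\gamma_jy_j\Big]\mod\mathcal I(\kappa)\enspace.$$
\item If $f\equiv\sum_\nu p^\nu[h_\nu]\bmod\mathcal I(\kappa)$ and $v(h_\nu)\ge\kappa_\nu$ for all $\nu$, then $v(f_\nu-h_\nu)>\kappa_\nu$ for all $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak b_\nu$ be the ideal generated by $p^{\nu+1}$ and the $[y]$ with $v(y)>\kappa_\nu$. As $\bo$ is a valuation ring, $\mathfrak b_\nu$ consists of those $f$ for which $v(f_j)>\kappa_\nu$ for all $j\le\nu$. Since $\kappa$ decreases, $\mathcal I(\kappa)=\bigcap_\nu\mathfrak b_\nu$. This proves i.

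In ii, let $y$ be one of the $y_j$ of least valuation. The difference of the two sides is a multiple of $p^{\nu+1}[y]$. This element is zero if $\nu=m-1$, and otherwise lies in $\mathcal I(\kappa)$ because $v(y)\ge\kappa_\nu>\kappa_{\nu+1}$.

In iii, we have $v(h_j)\ge\kappa_j>\kappa_\nu$ for $j<\nu$, so $f-p^\nu[h_\nu]\in\mathfrak b_\nu$. The digit of index $\nu$ of this element is $f_\nu-h_\nu$.
\end{proof}

\subsection{The Artin-Hasse exponential}

The Artin-Hasse exponential
$$E(X)=\exp\Big(X+\frac{X^p}{p}+\frac{X^{p^2}}{p^2}+\cdots\Big)$$
belongs to $1+X\Z_p[[X]]$ (see \cite[Ch.~IV, \S2]{Koblitz}), and so does $E(X)^r$ for $r\in\Z_p$. We set
$$\mathcal E_r(T_0,\ldots,T_{m-1})=E(T_0)^r\prod_{a=1}^{m-1}\exp(rp^aT_a)\enspace.$$
Since $v_p(h!)\le h-1$ for $h\ge1$, every non-constant coefficient of $\exp(rp^aT_a)$ is divisible by $p^a$. In particular, $\mathcal E_r$ has coefficients in $\Z_p$.

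\begin{lemma}\label{AH}
For $r\in\Z_p$ and $y\in\bo$ with $v(y)>0$, we have in $W_m(\bo)$
$$[E(y)^r]=\mathcal E_r\big([y],[y^{1/p}],\ldots,[y^{1/p^{m-1}}]\big)\enspace.$$
\end{lemma}

\begin{proof}
Let $M=p^{m-1}$. The elements $E([y^{1/M}])^r$ and $[E(y^{1/M})^r]$ are congruent modulo $p$, so their $M$th powers are equal in $W_m(\bo)$. The $M$th power of the second is $[E(y)^r]$. That of the first is given by the identity
$$E(X)^{rM}=\mathcal E_r(X^M,X^{M/p},\ldots,X)\enspace,$$
which is checked by taking logarithms.
\end{proof}

\section{Regular zeros with few terms}\label{zeros}

Throughout this section, $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. Thus $\F_p(\mu_\ell)$ has degree $\ell-1$ over $\F_p$. We fix an integer $N\ge3$ and put
$$d=(\ell-1)(N-2),\qquad q=p^d,\qquad m=d+N-1\enspace.$$
We shall construct a regular zero of length $m$ with $\ell N=m+2\ell-1$ terms.

\subsection{A specific vanishing sum}

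Let $B=\{0\}\sqcup B_1\sqcup B_2$ be a set of $N$ elements, where $B_1$ and $B_2$ have
$$n_1=\lceil (N-1)/2\rceil\qquad\text{and}\qquad n_2=\lfloor (N-1)/2\rfloor$$
elements respectively. Put $B^*=B_1\sqcup B_2$. The field $\F_q$ has dimension $N-2$ over $\F_p(\mu_\ell)$. We can therefore choose a spanning family $(c_b)_{b\in B}$ of this vector space whose linear relations are generated by
\begin{equation}\label{relations}
c_0+\sum_{b\in B_1}c_b=0\qquad\text{and}\qquad c_0+\sum_{b\in B_2}c_b=0\enspace.
\end{equation}
The support of any non-zero relation contains two of the three sets $\{0\}$, $B_1$, $B_2$. Hence no $c_b$ is zero, and each of the families $(c_b)_{b\in B_1}$ and $(c_b)_{b\in B_2}$ is linearly independent.

Let $I=B\times\mu_\ell$, and for $i=(b,\zeta)\in I$ let $c_i=\zeta c_b$. In $W(\F_q)$ we have
\begin{equation}\label{block}
\sum_{\zeta\in\mu_\ell}[\zeta c_b]=0\qquad\text{for all } b\in B\enspace.
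\end{equation}
The $c_i$ span $\F_q$ over $\F_p$. We fix $J\subset I$ such that $(c_j)_{j\in J}$ is a basis; thus $J$ has $d$ elements.

By Nakayama's lemma, the map $\Z_p^I\to W(\F_q)$ given by $r\mapsto\sum_i r(i)[c_i]$ is surjective. Consequently the relations~(\ref{relations}) lift to its kernel. That is, for $h=1,2$ there exists $\rho_h\in\Z_p^I$, congruent modulo $p$ to the indicator function of $(\{0\}\cup B_h)\times\{1\}$, such that
\begin{equation}\label{rho}
\sum_{i\in I}\rho_h(i)[c_i]=0\enspace.
\end{equation}

For $\theta\in\F$, put $u_b=1$ if $b\in B_1$ and $u_b=\theta$ if $b\in B_2$. We define additive polynomials $P_0,P_1,\ldots$ in indeterminates $Y=(Y_b)_{b\in B^*}$ by
$$P_{2a}=\sum_{b\in B^*}c_b^{p^a}u_bY_b\quad(a\ge0),\qquad P_{2a-1}=\sum_{b\in B^*}c_b^{p^a}\big(u_b^pY_b+u_bY_b^p\big)\quad(a\ge1)\enspace.$$

\begin{lemma}\label{Isogeny}
For all but finitely many $\theta\in\F$, the map $(P_0,\ldots,P_{N-2}):\F^{B^*}\to\F^{N-1}$ is surjective with finite fibres.
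\end{lemma}

\begin{proof}
This map is a homomorphism between connected algebraic groups of the same dimension, so it suffices to show that its Jacobian matrix is invertible. The rows of this matrix are $(c_b^{p^a}u_b)_b$ for $0\le a<n_1$, and $(c_b^{p^a}u_b^p)_b$ for $1\le a\le n_2$. After dividing the columns indexed by $B_2$ by $\theta$, its determinant is a polynomial in $\xi=\theta^{p-1}$. We show that this polynomial is non-zero.

For $h=1,2$, let $U_h$ be the $\F_p$-span of $(c_b)_{b\in B_h}$; it has dimension $n_h$. A linear relation between the rows of the rescaled matrix is a pair of polynomials
$$R=\sum_{a=0}^{n_1-1}\alpha_aX^{p^a},\qquad R^*=\sum_{a=1}^{n_2}\beta_aX^{p^a}$$
such that $R+R^*$ vanishes on $U_1$ and $R+\xi R^*$ vanishes on $U_2$. The polynomial $R^*$ is the $p$th power of a polynomial of degree less than $p^{n_2}$, so it is zero as soon as it vanishes on $U_1$ or on $U_2$.

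If $n_1=n_2$, take $\xi=0$. Then $R$ vanishes on $U_2$, so $R=0$, and hence $R^*=0$. If $n_1=n_2+1$, take any $\xi\ne1$. Then $R+R^*$ has degree less than $p^{n_1}$, so it is zero. Now $(\xi-1)R^*$ vanishes on $U_2$, and again $R=R^*=0$.
\end{proof}

From now on we fix $\theta\in\F\setminus\F_q$ for which the conclusion of Lemma~\ref{Isogeny} holds.

\subsection{A deformation in Artin-Hasse coordinates}

Let $Z=(Z_j)_{j\in J}$ and $\lambda$ be further indeterminates, and put
$$D=\F[Y,Z][[\lambda]]\enspace.$$
We give $D$ the $\lambda$-adic valuation $v$, normalised by $v(\lambda^4)=1$. Let $\bo$ be the valuation ring of a complete algebraically closed valued extension of the fraction field of $D$.

Let $\Lambda=\{\iota_1,\iota_2\}\sqcup B^*$, where $\iota_1$ and $\iota_2$ are new symbols. To each $\alpha\in\Lambda\sqcup J$ we attach $y_\alpha\in D$ and $r_\alpha\in\Z_p^I$ as follows:
$$\begin{array}{c|c|l}
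\alpha & y_\alpha & r_\alpha\\ \hline
\iota_1 & \lambda^4 & \rho_1\\
\iota_2 & \theta\lambda^4 & \rho_2\\
b\in B^* & \lambda^4Y_b & \text{the indicator function of }\{b\}\times\mu_\ell\\
j\in J & \lambda^7Z_j & \text{the indicator function of }\{j\}
\end{array}$$
Thus $v(y_\alpha)=1$ for $\alpha\in\Lambda$, and $v(y_j)=7/4$ for $j\in J$. By (\ref{block}) and (\ref{rho}),
\begin{equation}\label{kernel}
\sum_{i\in I}r_\alpha(i)[c_i]=0\qquad\text{for all }\alpha\in\Lambda\enspace.
\end{equation}
Our deformation of the family $(c_i)$, and its Teichm\"uller sum, are
$$x_i=c_i\prod_{\alpha\in\Lambda\sqcup J}E(y_\alpha)^{r_\alpha(i)}\in D^\times,\qquad \Phi=\sum_{i\in I}[x_i]\in W_m(D)\subset W_m(\bo)\enspace.$$

For $\nu\ge0$, put $\tau_\nu=p^{-\lfloor\nu/2\rfloor}+p^{-\lceil\nu/2\rceil}$. We have
\begin{equation}\label{tau}
\tau_\nu/p<\tau_{\nu+1}<\tau_\nu\qquad\text{and}\qquad p^{-a}+p^{-a'}\ge\tau_{a+a'}\quad(a,a'\ge0)\enspace,
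\end{equation}
with equality in the last relation exactly when $|a-a'|\le1$. We write $\mathcal I(\tau)$ for the ideal attached to $\tau_0,\ldots,\tau_{m-1}$, and we put
$$L=\sum_{j\in J}\sum_{a=0}^{m-1}p^a[c_j][y_j^{1/p^a}]\in W_m(\bo)\enspace.$$

\begin{proposition}\label{Expansion}
There are elements $Q_\nu\in\bo$ and constants $\varepsilon_\nu\in\F$, for $0\le\nu<m$, such that
$$\Phi\equiv L+\sum_{\nu=0}^{m-1}p^\nu[Q_\nu]\mod\mathcal I(\tau)$$
and
$$Q_{2a}^{p^a}=\lambda^8(P_{2a}+\varepsilon_{2a}),\qquad Q_{2a-1}^{p^a}=\lambda^{4(p+1)}(P_{2a-1}+\varepsilon_{2a-1})\enspace.$$
In particular, $v(Q_\nu)\ge\tau_\nu$.
\end{proposition}

\begin{proof}
By Lemma~\ref{AH}, $\Phi$ is the value at $T_{\alpha,a}=[y_\alpha^{1/p^a}]$ of the power series
$$\mathcal F=\sum_{i\in I}[c_i]\prod_{\alpha\in\Lambda\sqcup J}\mathcal E_{r_\alpha(i)}(T_{\alpha,0},\ldots,T_{\alpha,m-1})\enspace,$$
in which the $T_{\alpha,a}$ are independent indeterminates and the coefficients lie in $W(\F_q)$. Give $T_{\alpha,a}$ the weight $v(y_\alpha)p^{-a}$. A monomial of weight $\omega$ is then evaluated to the Teichm\"uller lift of an element of valuation $\omega$.

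Call a term of $\mathcal F$ \emph{negligible} if, for some $\nu\ge0$, its coefficient is divisible by $p^\nu$ and its weight exceeds $\tau_\nu$. The value of such a term lies in $\mathcal I(\tau)$; it is zero if $\nu\ge m$. As $\mathcal I(\tau)$ is closed, all negligible terms may be discarded.

\medskip\noindent
\textbf{Step 1: terms of degree at most one.} The constant term is zero by~(\ref{block}). The coefficient of $T_{\alpha,a}$ is $p^a\sum_ir_\alpha(i)[c_i]$. By~(\ref{kernel}), the linear terms contribute exactly $L$.

\medskip\noindent
\textbf{Step 2: negligible terms.} Consider a term which either has degree at least three, or has degree two and involves an index in $J$. We claim that it is negligible.

Suppose first that it involves two distinct indeterminates $T_{\alpha,a}$ and $T_{\beta,a'}$. Its coefficient is divisible by $p^{a+a'}$, by the observation preceding Lemma~\ref{AH}. Its weight is strictly greater than $p^{-a}+p^{-a'}$, and so exceeds $\tau_{a+a'}$.

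Otherwise its monomial is $T_{\alpha,a}^h$, with $h\ge3$, or with $h=2$ and $\alpha\in J$. Its weight is at least $3p^{-a}$, which exceeds $\tau_{2a}$. This settles the case $a=0$. For $a\ge1$, the coefficient has $p$-adic valuation at least $ah-v_p(h!)$.
\begin{itemize}
\item If $p$ is odd or $h=3$, then $v_p(h!)\le h-2$. The coefficient is therefore divisible by $p^{2a}$, as required.
\item If $p=2$ and $h\ne3$, then $v_2(h!)\le h-1$ shows that the coefficient is divisible by $2^{2a-1}$. The weight is at least $\frac72\,2^{-a}$, which exceeds $\tau_{2a-1}=3\cdot2^{-a}$.
\end{itemize}

\noindent
\textbf{Step 3: the remaining quadratic terms.} For $\alpha,\beta\in\Lambda$, put
$$\gamma_{\alpha\beta}=\sum_{i\in I}r_\alpha(i)r_\beta(i)[c_i]\enspace.$$
The terms of degree two which involve only indices in $\Lambda$ add up to
$$\frac12\sum_{\alpha,\beta\in\Lambda}\ \sum_{0\le a,a'<m}p^{a+a'}\gamma_{\alpha\beta}T_{\alpha,a}T_{\beta,a'}\enspace.$$
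Indeed, the only other possible contribution comes from the term $T_{\alpha,0}^2/2$ of $\log E(T_{\alpha,0})$ when $p=2$, and it vanishes by~(\ref{kernel}). Note that $\gamma_{\alpha\alpha}/2$ lies in $W(\F_q)$, being the coefficient of $T_{\alpha,0}^2$ in $\mathcal F$. So the coefficient of every monomial $T_{\alpha,a}T_{\beta,a'}$ is divisible by $p^{a+a'}$.

By~(\ref{tau}), the terms with $|a-a'|\ge2$ are negligible. Each of the others has weight $\tau_\nu$, where $\nu=a+a'$, and its value is zero if $\nu\ge m$. By Lemma~\ref{Digits}.ii, those with a given $\nu<m$ contribute $p^\nu[Q_\nu]$ modulo $\mathcal I(\tau)$, where, for any total order on $\Lambda$,
$$Q_{2a}^{p^a}=\sum_{\alpha<\beta}\bar\gamma_{\alpha\beta}^{\,p^a}y_\alpha y_\beta+\sum_\alpha\big(\overline{\gamma_{\alpha\alpha}/2}\big)^{p^a}y_\alpha^2,\qquad
Q_{2a-1}^{p^a}=\sum_{\alpha,\beta}\bar\gamma_{\alpha\beta}^{\,p^a}y_\alpha^py_\beta\enspace.$$
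For $b,b'\in B^*$, equal or not, we have $\gamma_{bb'}=0$ by~(\ref{block}). For $h=1,2$ and $b\in B^*$, the element $\bar\gamma_{\iota_hb}$ is $c_b$ if $b\in B_h$ and $0$ otherwise. The terms which involve $Y$ thus give the polynomials $P_\nu$. Those with $\alpha,\beta\in\{\iota_1,\iota_2\}$ give the constants $\varepsilon_\nu$.
\end{proof}

In most digits, the linear part $L$ dominates the $Q_\nu$. The operator $1-V^d$ removes it from all digits of index at least $d$.

\begin{proposition}\label{Initial}
For $0\le\nu<m$, the Witt coordinate of index $\nu$ of $(1-V^d)\Phi\in W_m(D)$ is the product of a power of $\lambda$ and an element $G_\nu\in D$. These can be chosen so that, modulo $\lambda$,
$$G_\nu\equiv\sum_{j\in J}c_j^{p^\nu}Z_j\quad(0\le\nu<d),\qquad G_{d+\nu}\equiv-(P_\nu+\varepsilon_\nu)^{p^{\lfloor\nu/2\rfloor}}\quad(0\le\nu\le N-2)\enspace.$$
\end{proposition}

\begin{proof}
Define
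$$\kappa_\nu=\tfrac74\,p^{-\nu}\quad(0\le\nu<d),\qquad \kappa_{d+\nu}=\tau_\nu/q\quad(0\le\nu\le N-2)\enspace.$$
This sequence is strictly decreasing, since $\kappa_{d-1}=7p/(4q)>2/q=\kappa_d$. Moreover, $\tau_\nu>\kappa_\nu$ for all $\nu<m$. For $\nu<d$ this holds because $\tau_\nu\ge2p^{-\nu}$, and for $\nu\ge d$ it follows from the first inequality of~(\ref{tau}).

We examine the three terms of
$$(1-V^d)\Phi=(1-V^d)L+(\Phi-L)-V^d(\Phi-L)$$
modulo $\mathcal I(\kappa)$. As $c_j^q=c_j$, formula~(\ref{Vformula}) shows that the first term telescopes. Using Lemma~\ref{Digits}.ii, we obtain
$$(1-V^d)L=\sum_{j\in J}\sum_{\nu=0}^{d-1}p^\nu[c_j][y_j^{1/p^\nu}]\equiv\sum_{\nu=0}^{d-1}p^\nu\Big[\sum_{j\in J}c_jy_j^{1/p^\nu}\Big]\mod\mathcal I(\kappa)\enspace.$$
By Proposition~\ref{Expansion} and Lemma~\ref{Digits}.iii, the digit of index $\nu$ of $\Phi-L$ has valuation at least $\tau_\nu>\kappa_\nu$. Hence $\Phi-L\in\mathcal I(\kappa)$. Finally, $V^d\mathcal I(\tau)\subset\mathcal I(\kappa)$ by~(\ref{Vformula}), so Proposition~\ref{Expansion} and Lemma~\ref{Digits}.ii give
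$$-V^d(\Phi-L)\equiv\sum_{\nu=0}^{N-2}p^{d+\nu}[-Q_\nu^{1/q}]\mod\mathcal I(\kappa)\enspace.$$

We can now apply Lemma~\ref{Digits}.iii and raise each digit to the appropriate power of $p$. For $\nu<d$, the Witt coordinate of index $\nu$ of $(1-V^d)\Phi$ is $\lambda^7\sum_jc_j^{p^\nu}Z_j$, up to terms of higher order in $\lambda$. For $\nu\le N-2$, the coordinate of index $d+\nu$ is
$$-Q_\nu^{p^\nu}=-\lambda^{4p^\nu\tau_\nu}(P_\nu+\varepsilon_\nu)^{p^{\lfloor\nu/2\rfloor}}\enspace,$$
up to terms of higher order. All these coordinates lie in $D$, and dividing them by the displayed powers of $\lambda$ gives the $G_\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmZero}}

\begin{proof}[Proof of Theorem~\ref{ThmZero}]
We first specialise the $x_i$ so that $\Phi$ vanishes. By Lemma~\ref{Isogeny}, the system
$$P_\nu(Y)+\varepsilon_\nu=0\qquad(0\le\nu\le N-2)$$
has a finite, non-empty set of solutions in $\F^{B^*}$. Let $\eta$ be one of them. By Moore's criterion, the only solution of the system $\sum_jc_j^{p^\nu}Z_j=0$, $0\le\nu<d$, is $Z=0$. Proposition~\ref{Initial} therefore shows that $(\eta,0)$ is an isolated common zero of the reductions of $G_0,\ldots,G_{m-1}$ modulo $\lambda$.

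Embed $D$ in the local ring $\mathcal R=\F[[\lambda,Y-\eta,Z]]$, which has dimension $1+(N-1)+d=m+1$. The $G_\nu$ lie in its maximal ideal, and $\mathcal R/(\lambda,G_0,\ldots,G_{m-1})$ has dimension zero. By Krull's height theorem, some non-maximal prime $\mathfrak p$ of $\mathcal R$ contains $G_0,\ldots,G_{m-1}$. It follows that $\lambda\notin\mathfrak p$.

Thus $C=\mathcal R/\mathfrak p$ is a local domain with residue field $\F$, in which $\lambda\ne0$. We keep the notation $x_i$ for the images of the $x_i$ in $C^\times$. The image of $(1-V^d)\Phi$ in $W_m(C)$ is zero, and $1-V^d$ is injective, so
$$\sum_{i\in I}[x_i]=0\quad\text{in }W_m(C)\enspace.$$

Next we bound the dimension of the span of the $x_i$ from below. For $b\in B^*$, let $\sigma_b=\sum_{\zeta\in\mu_\ell}x_{(b,\zeta)}$. Modulo $\lambda^7C$ we have
$$x_{(b,1)}\equiv c_b\big(1+\lambda^4(Y_b+u_b)\big),\qquad x_{(b,\zeta)}\equiv\zeta c_b(1+\lambda^4Y_b)\quad(\zeta\ne1)\enspace,$$
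and so $\sigma_b\equiv\lambda^4c_bu_b$. Suppose that
$$\sum_{j\in J}a_jx_j+\sum_{b\in B^*}a_b\sigma_b=0\qquad\text{with }a_j,a_b\in\F_p\enspace.$$
Reducing modulo the maximal ideal gives $\sum_ja_jc_j=0$, so all $a_j$ vanish. Dividing by $\lambda^4$ and reducing again gives
$$\sum_{b\in B_1}a_bc_b+\theta\sum_{b\in B_2}a_bc_b=0\enspace.$$
As $\theta\notin\F_q$, both sums are zero, so all $a_b$ vanish. The span of the $x_i$ therefore has dimension at least $d+N-1=m$. Hence the $x_i$ form a regular zero in the fraction field of $C$.

By Lemma~\ref{Jacobian}.ii, for every $N\ge3$ the field $\F$ contains a regular zero of length $\ell N-2\ell+1$ with $\ell N$ terms. It is also a regular zero of any smaller length. Now let $m\ge2$ be arbitrary, and take the least $N\ge3$ with $\ell N-2\ell+1\ge m$. Then $\ell N\le m+3\ell-2$, which is $m+4$ for odd $p$ and $m+7$ for $p=2$. For $m=1$, the elements of $\mu_\ell$ form a regular zero.
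\end{proof}

\section{Applications}\label{applications}

\subsection{Witt vectors over henselian rings}

A regular zero is a smooth point of the fibre of $(S_0,\ldots,S_{m-1})$ over the origin. Homogeneity allows us to pass from this fibre to all the others.

\begin{proof}[Proof of Proposition~\ref{PropLift}]
Put $f_\nu=S_\nu(X_1^e,\ldots,X_s^e)$, a homogeneous polynomial of degree $ep^\nu$. Choose $z^0\in(\F^\times)^s$ whose coordinates are $e$th roots of the terms of the given regular zero. Since $p\nmid e$, Lemma~\ref{Jacobian}.i provides an $m\times m$ minor $\Delta\in\Z[X_1,\ldots,X_s]$ of the Jacobian matrix of $(f_0,\ldots,f_{m-1})$ with $\Delta(z^0)\ne0$. The polynomial $\Delta$ is homogeneous.

Let $k$ be a field containing $\F_p(z^0)$, and let $\bar a_0,\ldots,\bar a_{m-1}\in k$. Consider the subscheme $\mathcal X$ of $\mathbb A^{s+1}_k$ defined by
$$f_\nu(X)=T^{ep^\nu}\bar a_\nu\qquad(0\le\nu<m)\enspace.$$
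The morphism $T:\mathcal X\to\mathbb A^1_k$ is smooth wherever $\Delta\ne0$, in particular at the rational point $(z^0,0)$. Let $\mathcal X_0$ be the irreducible component of $\mathcal X$ through this point. It has dimension $\delta=s+1-m$, and it is geometrically irreducible because it has a smooth rational point. The function $T$ is not identically zero on $\mathcal X_0$, so the open subset
$$\mathcal U=\{TX_1\cdots X_s\Delta\ne0\}\subset\mathcal X_0$$
is smooth and non-empty.

If $k$ is separably closed, it follows that $\mathcal U(k)\ne\emptyset$. Suppose that $k$ is finite. By B\'ezout's inequality, the degrees of $\mathcal X_0$ and of $\mathcal X_0\setminus\mathcal U$ are bounded in terms of $p$, $m$, $s$ and $e$. The Lang-Weil estimate~\cite{LangWeil} then gives
$$|\mathcal U(k)|=|k|^\delta+O\big(|k|^{\delta-1/2}\big)\enspace,$$
with an implied constant depending only on these four integers. We choose a finite field $k_0\supset\F_p(z^0)$ so large that this number is positive whenever $k\supset k_0$. Then $\mathcal U(k)\ne\emptyset$ for every algebraic extension $k$ of $k_0$, since the $\bar a_\nu$ lie in a finite subextension.

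Now let $A$ be as in the statement, with residue field $k$. Let $(a_0,\ldots,a_{m-1})\in W_m(A)$, and take for $\bar a_\nu$ the image of $a_\nu$ in $k$. Choose $(z,u)\in\mathcal U(k)$. By homogeneity, the point $\bar z=z/u\in(k^\times)^s$ satisfies
$$f_\nu(\bar z)=\bar a_\nu\quad(0\le\nu<m)\qquad\text{and}\qquad\Delta(\bar z)\ne0\enspace.$$
As $A$ is henselian, $\bar z$ lifts to a solution in $(A^\times)^s$ of the equations $f_\nu=a_\nu$. This is the required representation.
\end{proof}

\subsection{Waring's problem}

\begin{proof}[Proof of Theorem~\ref{ThmWaring}]
\textbf{Part 1.} Suppose that $\F$ contains a regular zero of length $t+1$ with $s$ terms, and let $k_0$ and $A$ be as in Proposition~\ref{PropLift}. The ghost component $w_t:W_{t+1}(A)\to A$ is additive and sends $[z^e]$ to $z^n$. Every sum of $n$th powers therefore lies in its image. By Proposition~\ref{PropLift}, every element of this image is a sum of $s$ $n$th powers of units. Hence the sums of $n$th powers in $A$ are exactly the elements of $w_t(W_{t+1}(A))$, and $g(A,n)\le s$. Part~1 now follows from Theorem~\ref{ThmZero}.

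\medskip\noindent
\textbf{Part 2.} Under this hypothesis, $\mu_{t+2}$ spans a field of degree $t+1$ over $\F_p$. The Teichm\"uller lifts of its elements add up to zero, so it is a regular zero of length $t+1$ with $t+2$ terms. We use it in the argument of Part~1; the resulting field $k_0$ serves for both parts.

\medskip\noindent
\textbf{Part 3.} Let $k$ be finite or algebraically closed. We first check that every class in $W_{t+1}(k)=W(k)/p^{t+1}$ which lies in the subring generated by the $n$th powers is represented by a sum of $n$th powers. Indeed, $-1$ is a sum of copies of $1$ in $W_{t+1}(k)$, so these sums form a subring. If $z\in W(k)$ has residue $\bar z$, then
$$z^n\equiv[\bar z]^n\mod p^{t+1}\enspace.$$

If $k$ is algebraically closed, every element of $W_{t+1}(k)$ is a sum of such lifts. With $s=g(W(k),n)$, the morphism $(S_0,\ldots,S_t):\mathbb A^s_k\to\mathbb A_k^{t+1}$ is then surjective, so $s\ge t+1$.

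If $k$ is finite, let $k'$ be the subfield generated by the $n$th powers. The sums of the lifts $[\bar z]^n$ form a subring of $W_{t+1}(k')$ which maps onto $k'$, and which is therefore equal to $W_{t+1}(k')$. If we had $g(W(k),n)\le t+1$, then
$$(k')^{t+1}\to W_{t+1}(k'),\qquad (x_0,\ldots,x_t)\mapsto\sum_i[x_i]$$
would be a surjection between finite sets of the same size. But this map is symmetric in $t+1\ge2$ variables, so it is not injective.

Finally, let $A=W(k)[[T_0,\ldots,T_t]]$ with $k$ algebraically closed. By Part~1, the element $w_t(T_0,\ldots,T_t)$ is a sum of $n$th powers. Suppose that it equals $z_0^n+\cdots+z_t^n$. Then the Witt vector
$$(a_0,\ldots,a_t)=(T_0,\ldots,T_t)-\sum_i[z_i^e]$$
satisfies $\sum_jp^ja_j^{p^{t-j}}=0$. If $a_j\in pA$, the term of index $j$ lies in $p^{t+1}A$. Since $A$ has no $p$-torsion and $A/pA$ is reduced, induction on $j$ gives $a_j\in pA$ for all $j$. Hence the image $x$ of $(z_i^e)_i$ in $k[[T_0,\ldots,T_t]]^{t+1}$ satisfies $S_\nu(x)=T_\nu$ for $0\le\nu\le t$.

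By the chain rule, the square Jacobian matrix of $(S_0,\ldots,S_t)$ is invertible at $x(0)$. As all $S_\nu$ vanish at $x(0)$, Euler's identity shows that $x(0)$ lies in the kernel of this matrix. So $x(0)=0$. But $S_1$ is homogeneous of degree $p\ge2$, and its differential vanishes at the origin. This is a contradiction.
\end{proof}

For finite $k$, the argument of Part~3 shows that the $n$th powers generate $W_{t+1}(k)$ only when they generate $k$. The identification with Voloch's number made in the introduction is to be understood under this condition. It holds for all the perfect fields in Parts~1 and~2, since $w_t:W_{t+1}(W(k))\to W(k)$ is then surjective.

Valuation rings of $p$-adic fields are henselian, so taking $f_0=[k_0:\F_p]$ in Theorem~\ref{ThmWaring} gives the following.

\begin{corollary}
Let $n=p^te$ with $t\ge1$ and $p\nmid e$. There is an integer $f_0\ge1$ such that, for every finite extension $K/\Q_p$ of residue degree divisible by $f_0$, the valuation ring $\bo_K$ satisfies $g(\bo_K,n)\le t+5$ if $p$ is odd, and $g(\bo_K,n)\le t+8$ if $p=2$. If $K$ is also unramified, then $g(\bo_K,n)\ge t+2$, with equality when $t+2$ is a prime with primitive root $p$.
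\end{corollary}

\subsection{Small sums of roots of unity}

Tate and Voloch~\cite{TateVoloch} proved that the $p$-adic valuation of a non-zero sum of $s$ roots of unity is bounded in terms of $p$ and $s$. Our last result shows that such a bound must be at least $s-O(1)$.

\begin{corollary}
For every $h\ge0$, some sum of at most $h+5$ roots of unity of order prime to $p$ has $p$-adic valuation exactly $h$, provided that $p$ is odd. For $p=2$ the same holds with $h+8$ in place of $h+5$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{ThmZero} and Proposition~\ref{PropLift}, with $m=h+1$, $e=1$ and $A=\F$, to the element $p^h$ of $W_{h+1}(\F)$. The Teichm\"uller lifts of the elements of $\F^\times$ are roots of unity of order prime to $p$ in $W(\F)$.
\end{proof}

\end{document}
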